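\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AdS}{\mathrm{AdS}^n}

\begin{document}

\title{Passive States in Anti--de Sitter Space: A Short Proof of the
Unruh Effect, PCT Symmetry and Weak Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Buchholz and Summers proved that a passive vacuum state on
$n$-dimensional anti--de Sitter space--time (a) has the Unruh temperature
for uniformly accelerated observers and is a ground state for geodesic
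ones, (b) admits a PCT symmetry, and (c) is weakly local for complementary
wedges. We give a shorter proof of these results in their full generality.
It rests on the fact that the symmetry group is generated by null rotations
which map a wedge into itself for all positive values of their parameter.
Letting that parameter grow in a single norm identity yields the
temperature, the positivity of the energy and the Reeh--Schlieder property
together.
\end{abstract}

\section{Introduction and basic assumptions}

Anti--de Sitter space--time (AdS) contains closed timelike curves, and so
it is not evident which of the usual axioms of quantum field theory should
be imposed there. Buchholz, Florig and Summers \cite{BFS} proposed to start
from the Second Law of Thermodynamics, in the form of the passivity of the
vacuum. Buchholz and Summers \cite{BS} carried out this program and derived
the Unruh temperature, a PCT symmetry and weak locality. The purpose of
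this paper is to simplify that derivation.

We first fix the geometry. For $n\geq 2$ let
\begin{equation}
\AdS=\{x\in\RR^{n+1}\mid x_0^2-x_1^2-\dots-x_{n-1}^2+x_n^2=1\},
\qquad G=\mathrm{SO}_0(2,n-1).
\end{equation}
The boosts $\lambda_{01}$ and the time rotations $\lambda_{0n}$ act by
\begin{equation}
\begin{split}
\lambda_{01}(t)&:\ (x_0,x_1)\mapsto
 (x_0\cosh t+x_1\sinh t,\ x_0\sinh t+x_1\cosh t),\\
\lambda_{0n}(t)&:\ (x_0,x_n)\mapsto
 (x_0\cos t+x_n\sin t,\ -x_0\sin t+x_n\cos t),
\end{split}
\end{equation}
leaving the other coordinates fixed. The orbits of $\lambda_{0n}$ define
the direction of time. Those of $\lambda_{01}$ are timelike and future
directed in the wedge
\begin{equation}
W_R=\{x\in\AdS\mid x_1>|x_0|,\ x_n>0\}.
\end{equation}
Put $\Ws=\{\lambda W_R\mid\lambda\in G\}$. A \emph{uniformly accelerated
observer} has a dynamics $\lambda\lambda_{01}(t)\lambda^{-1}$, with
$\lambda\in G$, and the laboratory $\lambda W_R$. A \emph{geodesic
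observer} has a dynamics $\lambda\lambda_{0n}(t)\lambda^{-1}$ and all of
$\AdS$ as laboratory.

The standing assumptions are the following.
\begin{enumerate}
\item[(i)] $U$ is a strongly continuous unitary representation of $G$ on a
Hilbert space $\Hs$.
\item[(ii)] $W\mapsto\As(W)$ is an inclusion preserving map from $\Ws$ to
von Neumann algebras on $\Hs$. These algebras generate the von Neumann
algebra $\As=\As(\AdS)$.
\item[(iii)] $U(\lambda)\As(W)U(\lambda)^{-1}=\As(\lambda W)$ for
$\lambda\in G$ and $W\in\Ws$.
\item[(iv)] $\Omega$ is a unit vector cyclic for $\As$. For every observer
of either kind, the state $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$ is
passive, weakly mixing and noncentral.
\end{enumerate}
To explain (iv), let $\Ns$ be the algebra of the observer's laboratory and
$A\mapsto A(t)$ the dynamics induced on it by $U$. Let $\delta$ be the
generator of this dynamics on the $C^*$-algebra $\Ns_c$ of elements with
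norm continuous orbits. \emph{Passivity} means that
$-i\,\omega(V^*\delta(V))\geq0$ for all $V$ in the domain of $\delta$ which
belong to the identity component of the unitary group of $\Ns_c$.
\emph{Weak mixing} means that
\begin{equation}\label{mixing}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
\big(\omega(A(t)B)-\omega(A(t))\,\omega(B)\big)\,dt=0,\qquad A,B\in\Ns .
\end{equation}
\emph{Noncentrality} means that $\omega$ is not a trace on $\Ns$. These are
the hypotheses of \cite{BS}, less three requirements which we shall not
need: that $\Hs$ be separable, that $U$ be nontrivial, and that
(\ref{mixing}) hold also for operators outside $\Ns$.

From (i)--(iv) we shall obtain Theorems 2.1, 2.4, 2.5 and 2.6 of \cite{BS},
which make up statements (a)--(c) of the abstract. The Reeh--Schlieder
property of the wedge algebras and the form of their modular objects will
be found on the way. Like the earlier proofs, ours starts from the general
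theorem of Pusz and Woronowicz \cite{PW}, which provides a KMS condition at
some unknown inverse temperature $\beta$. The simplification concerns what
follows that step.

The argument in \cite{BFS,BS} adapts the work of Borchers and Buchholz
\cite{BB} on de Sitter space. One constructs a smaller wedge which stays
inside $W_R$ under all small motions, and proves a Reeh--Schlieder theorem
for it. One then continues a group relation analytically with the help of
Nelson's analytic vectors. This shows that $\beta$ is a multiple of $2\pi$.
A second argument excludes the higher multiples, and a third deals with the
geodesic observers. Strich \cite{St} streamlined and generalized the
computation of $\beta$ by using eigenvectors of the adjoint action of the
boosts, which in AdS generate null rotations. He uses them for small
parameters, and so still needs the Reeh--Schlieder theorem, the analytic
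vectors and the exclusion of higher multiples. The Euler Element Theorem of
Morinelli and Neeb \cite{MN} is a general version for standard subspaces.
It takes a Reeh--Schlieder condition as a hypothesis and also works with
analytic vectors.

We continue the same relation as Strich does, but we use it for
\emph{large} parameters. This is possible because suitable null rotations
compress $W_R$, a fact known from the description of wedges by regions of
the conformal boundary \cite{Re} and from the theory of their compression
semigroups \cite[Sect.~2]{MN}. The KMS condition then bounds a certain
Laplace transform on a whole half-line, and this bound replaces all the
steps just listed.

The resulting Lemma \ref{key} is closely related to Borchers' theorem on
half-sided translations \cite{Bo} and Wiesbrock's converse \cite{Wi}; see
also \cite{Da}, and \cite{SV,GL} for the connection between horizon
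translations and the Hawking temperature. The theorems of \cite{Bo,Wi}
presuppose a cyclic and separating vector, together with either the
positivity of the generator or the value $2\pi$. Here all of these are
conclusions, and neither theorem is used.

\section{Temperature, PCT symmetry and weak locality}

Beyond spectral theory and elementary Lie theory, we use two general
results about dynamical systems, both of which are also inputs in
\cite{BS}. Let $\Ns$ and $\omega$ be as above.
\begin{itemize}
\item[(PW)] If $\omega$ is passive, it is invariant under the dynamics. If
it is also weakly mixing, it is a trace, or a KMS state at some inverse
temperature $0<\beta<\infty$, or a ground state
\cite[Theorems 1.1 and 1.3]{PW}.\footnote{These theorems are applied to
$\Ns_c$. Their conclusions extend to $\Ns$, since every $A\in\Ns$ is a
strong-$*$ limit of a bounded sequence of elements $\int f(t)A(t)\,dt$ of
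$\Ns_c$.}
\item[(T)] Suppose that $\Omega$ is cyclic for $\Ns$, that the dynamics is
implemented by a group $e^{itM}$ fixing $\Omega$, and that $\omega$ is a
KMS state with $0<\beta<\infty$. Then $\Omega$ is separating for $\Ns$, and
the modular operator of $(\Ns,\Omega)$ is $e^{-\beta M}$
\cite[Corollary 5.3.9]{BR}, \cite[Theorem 9.2.16]{KR}.
\end{itemize}
The second result is needed only after $\beta$ has been determined.

To describe the null rotations, put $x_\pm=x_1\pm x_0$. Regard
$y=(x_2,\dots,x_n)$ as a vector in the Minkowski space $\RR^{n-1}$, with
$y\cdot y=x_n^2-x_2^2-\dots-x_{n-1}^2$. Let
$V_+=\{y\mid y\cdot y>0,\ x_n>0\}$ be its forward cone and
$e_n=(0,\dots,0,1)\in V_+$. For $v\in\RR^{n-1}$ define
\begin{equation}\label{null}
\nu_\pm(v):\quad x_\pm\mapsto x_\pm+2\,v\cdot y+(v\cdot v)\,x_\mp,\qquad
x_\mp\mapsto x_\mp,\qquad y\mapsto y+x_\mp v .
\end{equation}
Let $\theta=\mathrm{diag}(-1,-1,1,\dots,1)$ be the reflection of $x_0$ and
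$x_1$. The following facts are checked in Appendix \ref{app}.
\begin{enumerate}
\item[(N1)] $\nu_\pm:\RR^{n-1}\to G$ are homomorphisms, and
\[
\lambda_{01}(t)\nu_\pm(v)\lambda_{01}(-t)=\nu_\pm(e^{\pm t}v),\qquad
\theta\nu_\pm(v)\theta=\nu_\pm(-v).
\]
\item[(N2)] $\nu_\pm(v)W_R\subset W_R$ for $v\in V_+$.
\item[(N3)] A closed subgroup of $G$ which contains $\nu_+(V_+)$ and
$\nu_-(V_+)$ is all of $G$.
\item[(N4)] The generators $X_\pm(v)$ of the groups $a\mapsto\nu_\pm(av)$
satisfy $X_+(e_n)-X_-(e_n)=2\dot\lambda_{0n}(0)$.
\end{enumerate}

\subsection{Unruh temperature}

Write $U(\lambda_{01}(t))=e^{itM}$ and $U(\lambda_{0n}(t))=e^{itH}$; these
generators are called $M_{01}$ and $M_{0n}$ in \cite{BS}. We assume for the
moment that
\begin{equation}\label{inv}
U(\lambda)\Omega=\Omega,\qquad\lambda\in G .
\end{equation}
Lemma \ref{invariance} will show that this is automatic.

By (PW) and noncentrality, $\omega$ is a KMS state for the boosts on
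$\As(W_R)$ with $0<\beta\leq\infty$, where $\beta=\infty$ stands for a
ground state. Let $A\in\As(W_R)$. If $\beta<\infty$, the function
$t\mapsto\omega(A^*A(t))=\langle A\Omega,e^{itM}A\Omega\rangle$ continues
analytically to the value $\omega(AA^*)$ at $t=i\beta$. In spectral terms,
$A\Omega$ lies in the domain of $e^{-\beta M/2}$ and
\begin{equation}\label{kms}
\|e^{-\beta M/2}A\Omega\|=\|A^*\Omega\| .
\end{equation}
If $\beta=\infty$, the spectral measure of $M$ in the vector $A\Omega$ is
carried by $[0,\infty)$. In either case $z\mapsto e^{izM}A\Omega$ is
continuous for $0\leq\operatorname{Im}z\leq\beta/2$ and analytic in the
interior, and
\begin{equation}\label{bound}
\|e^{-sM}A\Omega\|^2\leq\|A\Omega\|^2+\|A^*\Omega\|^2,
\qquad 0\leq s\leq\beta/2 .
\end{equation}
For finite $\beta$ this follows from (\ref{kms}) and
$e^{-2sk}\leq1+e^{-\beta k}$, $k\in\RR$. For $\beta=\infty$ it is clear for
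every real $s\geq0$.

Let $\Ks$ be the closure of $\As(W_R)\Omega$. Fix a sign $\sigma=\pm$ and a
vector $v\in V_+$, put
\begin{equation}
T(a)=U(\nu_\sigma(av))=e^{i\sigma aP},\qquad a\in\RR,
\end{equation}
and let $E$ be the spectral measure of $P$.

\begin{lemma}\label{key}
Assume (i)--(iv) and (\ref{inv}).
\begin{enumerate}
\item[(1)] $E((-\infty,0))$ vanishes on $\Ks$.
\item[(2)] If $\beta\neq2\pi$, every $T(a)$ acts as the identity on $\Ks$.
\item[(3)] If $\beta=2\pi$, then
$e^{-\pi M}T(a)A\Omega=T(-a)e^{-\pi M}A\Omega$ for $a\geq0$ and
$A\in\As(W_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\in\As(W_R)$ and $a\geq0$. By (N2), (ii) and (iii), the operator
$A_a=T(a)AT(-a)$ lies in $\As(W_R)$. By (\ref{inv}) we have
$A_a\Omega=T(a)A\Omega$ and $A_a^*\Omega=T(a)A^*\Omega$. With
$E_r=E([-r,r])$, (N1) gives for real $z$
\begin{equation}\label{vector}
E_r\,e^{izM}A_a\Omega
=\exp\!\big(i\sigma a\,e^{\sigma z}P\big)E_r\;e^{izM}A\Omega .
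\end{equation}
Since $PE_r$ is bounded, both sides are continuous for
$0\leq\operatorname{Im}z\leq\beta/2$ and analytic in the interior. So
(\ref{vector}) holds throughout this region. If $\beta=2\pi$, the choice
$z=i\pi$ and the limit $r\to\infty$ give (3).

For arbitrary $\beta$, put $z=is$, take norms and let $r\to\infty$.
Monotone convergence yields
\begin{equation}\label{laplace}
\|e^{-sM}A_a\Omega\|^2=\int e^{-2ap\sin s}\,d\mu_s(p),\qquad
\mu_s(S)=\|E(S)e^{-sM}A\Omega\|^2 .
\end{equation}
By (\ref{bound}), applied to $A_a$, the left side stays bounded as
$a\to\infty$. Hence
\begin{equation}\label{sign}
\mu_s(\{p\mid p\sin s<0\})=0,\qquad 0\leq s\leq\beta/2 .
\end{equation}
Let $S$ be one of the half-lines $(-\infty,0)$, $(0,\infty)$. The boosts
multiply $P$ by positive numbers, so they commute with $E(S)$. As $e^{-sM}$
is injective, $\mu_s(S)=0$ implies $E(S)A\Omega=0$. Thus (\ref{sign}) for a
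small $s>0$ proves (1).

For (2) it now suffices to find an $s$ with $\mu_s((0,\infty))=0$. If
$2\pi<\beta\leq\infty$, apply (\ref{sign}) with $s$ slightly larger than
$\pi$. If $\beta<2\pi$, take $s=\beta/2$. Then $\sin s>0$, and $\mu_s$ is
carried by $[0,\infty)$. By (\ref{kms}) the left side of (\ref{laplace})
equals $\|A^*\Omega\|^2$ for all $a\geq0$, whereas the right side is
strictly decreasing in $a$ unless $\mu_s((0,\infty))=0$.
\end{proof}

\begin{prop}\label{three}
Assume (i)--(iv) and (\ref{inv}). Then $\beta=2\pi$, $\Ks=\Hs$ and
$H\geq0$.
\end{prop}

\begin{proof}
Suppose $\beta\neq2\pi$. By Lemma \ref{key}(2) and (N3), all of $U(G)$ acts
trivially on $\Ks$. Then $\omega(A(t)B)=\omega(AB)$ for $A,B\in\As(W_R)$,
and (\ref{mixing}) gives $\omega(AB)=\omega(A)\omega(B)$. This contradicts
noncentrality.

Next let $\Phi\in\Ks$ and $\Psi\perp\Ks$. The function
$a\mapsto\langle\Psi,T(a)\Phi\rangle$ vanishes for $a\geq0$, by (N2). By
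Lemma \ref{key}(1) it is the continuous boundary value of a function
analytic in a half-plane, so it vanishes for all $a$. Thus $T(a)\Ks=\Ks$,
and by (N3) the space $\Ks$ is invariant under $U(G)$. It is also invariant
under $\As(W_R)$, hence under every $\As(\lambda W_R)$, hence under $\As$.
Since it contains $\Omega$, it equals $\Hs$.

Lemma \ref{key}(1) now says that $P\geq0$. Let $P_\pm$ be the two
generators obtained for $v=e_n$ and $\sigma=\pm$. By (N4), $2H=P_++P_-$ on
the smooth vectors of $U$. These form a core for $H$, so $H\geq0$.
\end{proof}

It remains to remove assumption (\ref{inv}). Result (PW) provides the
invariance of the state $\omega$. We pass from the state to the vector by
the classical argument that a unique ground state is irreducible
(cf.\ \cite{SW}).

\begin{lemma}\label{invariance}
Assumptions (i)--(iv) imply (\ref{inv}).
\end{lemma}

\begin{proof}
By (PW) for the geodesic observers, the state $\omega$ on $\As$ is
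invariant under all conjugates of $\lambda_{0n}(t)$, and hence under $G$ by
Lemma \ref{normal}. Therefore
\[
U_0(\lambda)A\Omega=U(\lambda)AU(\lambda)^{-1}\Omega,\qquad A\in\As,
\]
defines a strongly continuous unitary representation which fixes $\Omega$
and induces the same automorphisms of $\As$ as $U$. It satisfies (i)--(iv)
and (\ref{inv}), so the generator $H_0$ of $U_0(\lambda_{0n}(t))$ is
positive by Proposition \ref{three}. By (\ref{mixing}) and the mean ergodic
theorem, $\ker H_0=\CC\Omega$.

For $X\in\As'$ and $A\in\As$, the commutativity of $X^*$ with $A(t)$ gives
\[
\langle X\Omega,e^{itH_0}A\Omega\rangle
=\langle A^*\Omega,e^{-itH_0}X^*\Omega\rangle .
\]
The left side has only nonnegative frequencies and the right side only
nonpositive ones. So both are constant, and
$\langle X\Omega,A\Omega\rangle=
\langle X\Omega,\Omega\rangle\langle\Omega,A\Omega\rangle$. Since $\Omega$
is cyclic for $\As$, it follows first that $X\Omega\in\CC\Omega$ and then
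that $X$ is a scalar. In particular $U_0(\lambda)^{-1}U(\lambda)\in\As'$ is
a scalar. These scalars form a continuous character of $G$, which is
trivial by Lemma \ref{normal}. Hence $U=U_0$.
\end{proof}

Because $\Omega$ is invariant, Proposition \ref{three} carries over to all
other observers by covariance. On the boost orbit through $x_O\in W_R$,
proper time is $t$ multiplied by $((\dot\lambda_{01}(0)x_O)^2)^{1/2}$. This
completes the proof of the first theorem.

\begin{theorem}\label{temperature}
Assume (i)--(iv). Then $\Omega$ is invariant under $U(G)$ and cyclic for
every $\As(W)$, $W\in\Ws$. For each uniformly accelerated observer,
$\omega$ is a KMS state with $\beta=2\pi$. In proper time, the temperature
on the worldline $t\mapsto\lambda\lambda_{01}(t)x_O$, where $\lambda\in G$
and $x_O\in W_R$, is
\[
\frac1{2\pi}\big((\dot\lambda_{01}(0)x_O)^2\big)^{-1/2}.
\]
The operator $H$ is positive, and $\omega$ is a ground state for each
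geodesic observer.
\end{theorem}

Result (T) now identifies the modular objects.

\begin{cor}\label{modular}
Assume (i)--(iv). Then $\Omega$ is separating for $\As(W_R)$, and the
modular group of this pair is $\Delta^{it}=e^{-2\pi itM}$. Its modular
conjugation $J$ therefore satisfies
\begin{equation}\label{J}
JA\Omega=e^{-\pi M}A^*\Omega,\qquad A\in\As(W_R).
\end{equation}
\end{cor}

\subsection{PCT symmetry}

Let $A\in\As(W_R)$ and $a\geq0$. By (\ref{J}) and Lemma \ref{key}(3),
\[
JT(a)A\Omega=JA_a\Omega=e^{-\pi M}T(a)A^*\Omega
=T(-a)e^{-\pi M}A^*\Omega=T(-a)JA\Omega .
\]
Since $\Omega$ is cyclic for $\As(W_R)$, we get $JT(a)J=T(-a)$. In view of
(N1), the two continuous representations $\lambda\mapsto JU(\lambda)J$ and
$\lambda\mapsto U(\theta\lambda\theta)$ agree on $\nu_\pm(V_+)$. By (N3)
they agree on $G$. Now $\mathrm{SO}(2,n-1)$ is the semidirect product of
$G$ with $\{1,\theta\}$, and $J^2=1$. So we have proved the following.

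\begin{theorem}\label{pct}
Assume (i)--(iv). Then $JU(\lambda)J=U(\theta\lambda\theta)$ for all
$\lambda\in G$. The formula $U(\theta\lambda)=JU(\lambda)$ extends $U$ to a
representation of $\mathrm{SO}(2,n-1)$ which sends $\theta$ to the
anti-unitary involution $J$.
\end{theorem}

\subsection{Weak locality}

The wedges opposite and conjugate to $W_R$ are, respectively,
\[
W_R'=\{x\in\AdS\mid -x_1>|x_0|,\ x_n>0\},\qquad
\widetilde W_R'=\{x\in\AdS\mid x_1>|x_0|,\ x_n<0\}.
\]
The computation given in \cite{BFS} for the first of these covers both at
once.

\begin{theorem}\label{locality}
Assume (i)--(iv). Let $W=W_R'$ and $n\geq3$, or let $W=\widetilde W_R'$ and
$n\geq2$. Then, for every $\lambda\in G$,
\[
\langle\Omega,A'B\Omega\rangle=\langle\Omega,BA'\Omega\rangle,
\qquad A'\in\As(\lambda W),\quad B\in\As(\lambda W_R).
\]
\end{theorem}

\begin{proof}
By (iii) and (\ref{inv}) we may take $\lambda=1$. We have $W=\rho W_R$,
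where $\rho\in G$ is the rotation by $\pi$ in the $1$--$2$--plane in the
first case and in the $0$--$n$--plane in the second. The matrix $\rho$ is
diagonal, so it commutes with $\theta$. It changes the sign of exactly one
of $x_0$, $x_1$, so it reverses the boosts. Thus $R=U(\rho)$ commutes with
$J$, by Theorem \ref{pct}, and $RMR^{-1}=-M$. Writing $A'=RAR^{-1}$ with
$A\in\As(W_R)$, we obtain from (\ref{J})
\[
JA'^*\Omega=RJA^*\Omega=Re^{-\pi M}A\Omega=e^{\pi M}A'\Omega .
\]
As $J$ is anti-unitary,
\[
\langle A'^*\Omega,B\Omega\rangle=\langle JB\Omega,JA'^*\Omega\rangle
=\langle e^{-\pi M}B^*\Omega,e^{\pi M}A'\Omega\rangle
=\langle B^*\Omega,A'\Omega\rangle .\qedhere
\]
\end{proof}

\section{Conclusions and further remarks}

Identity (\ref{laplace}) shows where the value $2\pi$ comes from. Its left
side is bounded in $a$ for $0<s<\beta/2$, so $\sin s$ cannot change sign in
that interval. It is constant in $a$ for $s=\beta/2$, so $\sin s$ must
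vanish there. Hence $\beta/2$ is the first positive zero of the sine. The
same bound excludes a ground state for the boosts and makes the null
generators positive, which in turn gives the Reeh--Schlieder property and
$H\geq0$. The geodesic observers enter only in Lemma \ref{invariance}. If
the vacuum vector is assumed invariant from the start, no hypothesis about
them is needed.

The argument depends on the existence of proper inclusions of wedges. It
does not apply to de Sitter space, which has none, and there the methods of
\cite{BB,St,MN} retain their role. We have not revisited the independence
properties and the two-dimensional local nets which are derived in
\cite{BS} from the theorems proved here.

\appendix
\section{Null rotations and the AdS group}\label{app}

Let $m_{\mu\nu}$ be the generator, up to sign, of the rotations or boosts
in the $\mu$--$\nu$--plane. These elements span the Lie algebra
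$\mathfrak g$ of $G$, and
\begin{equation}\label{bracket}
[m_{\mu\kappa},m_{\nu\kappa}]=\pm m_{\mu\nu}
\qquad\text{for distinct }\mu,\nu,\kappa .
\end{equation}

\begin{lemma}
The maps (\ref{null}) have the properties (N1)--(N4).
\end{lemma}

\begin{proof}
The quadratic form of the ambient space is $y\cdot y-x_+x_-$. It is
preserved, because
\[
(y+x_\mp v)\cdot(y+x_\mp v)
-x_\mp\big(x_\pm+2\,v\cdot y+(v\cdot v)x_\mp\big)=y\cdot y-x_+x_- .
\]
Substitution gives $\nu_\pm(v)\nu_\pm(v')=\nu_\pm(v+v')$, and
$\nu_\pm(v)\in G$ by continuity. The boost $\lambda_{01}(t)$ multiplies
$x_\pm$ by $e^{\pm t}$, the reflection $\theta$ multiplies $x_\pm$ by $-1$,
and both fix $y$. Inserting this into (\ref{null}) gives (N1).

On $\AdS$ we have $y\cdot y=1+x_+x_-$, and hence
\[
W_R=\{x\in\AdS\mid x_+>0,\ x_->0,\ y\in V_+\}.
\]
Now $V_+$ is a convex cone in which all scalar products are positive. So
(\ref{null}) preserves these three conditions when $v\in V_+$, which is
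(N2).

Differentiating (\ref{null}), we find in the coordinates $(x_0,x_1,y)$
\[
\tfrac12\big(X_+(v)-X_-(v)\big)x=(v\cdot y,\,0,\,-x_0v),\qquad
\tfrac12\big(X_+(v)+X_-(v)\big)x=(0,\,v\cdot y,\,x_1v).
\]
The first formula with $v=e_n$ is (N4). The Lie algebra of a subgroup as in
(N3) contains $X_\pm(v)$ for $v\in V_+$, and by linearity for all $v$. By
the two formulas it contains $m_{0k}$ and $m_{1k}$ for $2\leq k\leq n$. By
(\ref{bracket}) it contains the remaining $m_{\mu\nu}$ as well. Since $G$
is connected, (N3) follows.
\end{proof}

\begin{lemma}\label{normal}
A closed subgroup of $G$ which contains all conjugates of
$\lambda_{0n}(t)$, $t\in\RR$, is all of $G$. Every continuous character of
$G$ is trivial.
\end{lemma}

\begin{proof}
The Lie algebra of such a subgroup contains the span of
$\mathrm{Ad}(G)m_{0n}$, which is an ideal. By (\ref{bracket}) this ideal
contains every $m_{0\nu}$, and then every $m_{\mu\nu}$. Relation
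(\ref{bracket}) also shows that $\mathfrak g=[\mathfrak g,\mathfrak g]$, so
the differential of a character vanishes. Both assertions follow, since $G$
is connected.
\end{proof}

\end{document}
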